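\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
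\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\we}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ov}{\overline}

\title{Genus one curves, instanton bundles, and rational parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct genus one models of degrees $6$, $7$, $8$ and $9$. Every genus one curve with a line bundle of such a degree,
over any field of characteristic $0$, is cut out on a quadric threefold by data found by solving successive systems of linear equations.
We deduce that the Hilbert scheme of genus one normal curves of degree $d$ is rational over $\Q$ for $d\le 10$ and for
$d=12,14,15,18,21,24,30,42$. This answers, in these degrees, a question of Shinder and Zhang.
We also show that if the Jacobian is fixed and has large Galois image, then the corresponding moduli space is stably rational exactly when $d$ divides $6$.
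\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus one over a field $F$ of characteristic $0$, possibly without rational points, and let $L$ be a line bundle of degree $d$ on $C$.
For $d=2,3,4,5$ the pair $(C,L)$ is described by a {\it genus one model}: a binary quartic, a ternary cubic, a pair of quadrics in $\P^3$, or a
skew-symmetric $5\times 5$ matrix of linear forms on $\P^4$ (see \cite{Fisher-inv}). The coefficients of such a model are free parameters.

The existence of similar parameters for larger $d$ is a rationality problem. For $d\ge 3$, let $H_d$ be the Hilbert scheme over $\Q$ of smooth genus one
curves of degree $d$ spanning $\P^{d-1}$. Let $M_d=M_{1,d}/S_d$ be the moduli space of genus one curves with a reduced effective divisor of degree $d$.
Then $H_d$ is birational to $M_d\times \A^{d^2-d}$ (see Sec.\ \ref{moduli-sec}).
Weierstrass equations show that these varieties are unirational for all $d$, but they only produce curves with a rational point.
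Likewise, the rationality of $M_{1,d}$ for $d\le 10$ (see \cite{Bel}) gives only the unirationality of $M_d$.
Shinder and Zhang \cite[Sec.\ 1.2]{SZ} pointed out that no explicit description of genus one curves of degree $d>5$ is known, and
raised the question of the rationality of their moduli.

Our first result gives such a description for $d\le 9$.
Let $Q\sub\P^4$ be the split smooth quadric threefold, and let $\cS$ be the rank $2$ spinor bundle on $Q$, normalized by $\det\cS=\OO(1)$.
Set $U=H^0(\cS)$ and $V=H^0(\OO(1))$, so that $\dim U=4$ and $\dim V=5$. Throughout, we set
$$k=d-4.$$
A symmetric bilinear form $q$ on $F^k$ defines an alternating $\OO(1)$-valued pairing on $F^k\ot\cS$,
$$\lan w\ot x,w'\ot x'\ran=q(w,w')\, x\we x'.$$
By a {\it model of degree $d$} over $F$ we mean the following data:
\begin{itemize}
\item a nondegenerate symmetric form $q$ on $F^k$;
\item sections $a_1,\ldots,a_{k-1}\in F^k\ot U$ of $F^k\ot\cS$, linearly independent at every point of $Q$;
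\item a section $b$ of $F^k\ot\cS(1)$, taken modulo $Va_1+\ldots+Va_{k-1}$.
\end{itemize}
These are required to satisfy the equations
\begin{equation}\label{model-eq}
\lan a_i,a_j\ran=0, \qquad \lan a_i,b\ran=0.
\end{equation}
With a model $x$ we associate the subscheme $C_x\sub Q$ where $b$ lies in the span of the $a_i$.
Note that if we choose $q,a_1,\ldots,a_{k-1},b$ in this order, then at each step the equations \eqref{model-eq} are linear.

\medskip

\noindent
{\bf Theorem A}. {\it Let $5\le d\le 9$. There is an open subset $N_d$ in the scheme of models of degree $d$ with the following properties.

\noindent
(i) $N_d$ is a smooth rational variety over $\Q$ of dimension $2k^2+k+14$. For every $x\in N_d$ the scheme $C_x$ is a smooth genus one curve of degree $d$.

\noindent
(ii) Let $F$ be any field of characteristic $0$, let $C$ be a genus one curve over $F$, and let $L$ be a line bundle of degree $d$ on $C$.
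Then $(C,L)\simeq (C_x,\OO(1))$ for some $x\in N_d(F)$.
}

\medskip

Combining this construction with a way to multiply the degree by $2$ or by $3$, we get our main result.

\medskip

\noindent
{\bf Theorem B}. {\it Assume that $3\le d\le 10$ or $d\in\{12,14,15,18,21,24,30,42\}$. Then $H_d$ is rational over $\Q$.
In particular, $M_{1,d}/S_d$ is stably rational over $\Q$.}

\medskip

The cases $d\le 5$ are classical, and Theorem B answers the question in thirteen further degrees.
It does not answer it for all $d$: the first case left open is $d=11$ (see Remark \ref{limit-rem}).
We also do not prove that $M_d$ itself is rational.

\medskip

\noindent
{\bf Corollary C}. {\it Let $d$ be as in Theorem B, and let $\Sigma$ be a finite set of places of a number field $K$. Then any collection of genus one normal curves
$C_v\sub\P^{d-1}_{K_v}$ of degree $d$, for $v\in\Sigma$, can be approximated arbitrarily well by one such curve defined over $K$.}

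\medskip

This is weak approximation for the smooth rational variety $H_d$.

It is essential in Theorem B that the Jacobian is allowed to vary. For an elliptic curve $E$ over a field $K$ of characteristic $0$ and for $d\ge 2$, set
$$X_d(E)=|d\cdot 0|/E[d]\simeq \operatorname{Sym}^d(E)/E.$$
Birationally, this is the moduli space of $E$-torsors with an effective divisor of degree $d$. For these spaces we can treat all degrees.

\medskip

\noindent
{\bf Theorem D}. {\it (i) If $d$ divides $6$, then $X_d(E)$ is stably rational over $K$.

\noindent
(ii) If $d$ does not divide $6$ and the image of the Galois group in $\Aut(E[d])$ contains $\SL_2(\Z/d)$, then $X_d(E)$ is not stably rational over $K$.}

\medskip

The proofs of Theorems A and B rest on two ways of parametrizing genus one curves in $Q$ by linear algebra.
From the side of the curve, a map $C\to Q$ is a rank $2$ bundle $\VV$ with four sections satisfying $s_1\we s_2+s_3\we s_4=0$.
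To solve this equation we use the correspondence between pairs $(\VV,s_1)$ and classes in $\Ext^1(L,\OO)$ from \cite{P98},
together with its description in \cite{P22} by the skew-symmetric pairing on $H^0(\VV)$ (the Klein matrix of \cite{Fisher-pf}).
From the side of the quadric, the Serre construction turns $C$ into an odd instanton bundle, and a model is essentially the self-dual monad of this bundle,
due to Faenzi \cite{Faenzi}. What has to be proved is that all the linear systems that occur have maximal rank.

The closest earlier results concern instantons of small charge over $\mathbb{C}$. Those on $Q$ were studied by Ottaviani and Szurek \cite{OS}.
Ellingsrud and Str{\o}mme \cite{ES} proved the rationality of the moduli space of instantons of charge $3$ on $\P^3$. These bundles correspond to genus one curves of degree $7$,
so over $\mathbb{C}$ their theorem comes close to the case $d=7$ of Theorem B.

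\section{Preliminaries}

All fields have characteristic $0$. Genus one curves are smooth, projective and geometrically connected.
We write $X\sim Y$ if $X$ and $Y$ are birational. We often use the fact that a dominant morphism of integral varieties is birational if it is injective on geometric points.

\subsection{Moduli spaces and theta groups}\label{moduli-sec}

For $d\ge 3$ a general pair $(C,D)\in M_d$ has no nontrivial automorphisms, so there is a universal pair over a dense open subset $M_d^\circ\sub M_d$.
The scheme $H_d$ is geometrically irreducible. It is smooth, since the normal bundle of $C\sub\P^{d-1}$ is a quotient of $\OO_C(1)^d$ and so has $H^1=0$.

Intersection with the first coordinate hyperplane gives a rational map $H_d\dashrightarrow M_d$. Its fiber over $(C,D)\in M_d^\circ$ consists of the
tuples in $H^0(\OO(D))^{d-1}$ which complete the section $1$ to a basis. These tuples form an open subset in a vector bundle over $M_d^\circ$, so
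\begin{equation}\label{HM-eq}
H_d\sim M_d\times\A^{d^2-d}.
\end{equation}

\begin{lem}\label{generic-lem}
Let $E$ be the curve $y^2=x^3+\alpha x+\beta$ over $K=\Q(\alpha,\beta)$, and let $d\ge 3$. Then the function field of $X_d(E)$ is isomorphic over $\Q$ to that of $M_d\times\A^1$.
\end{lem}

\begin{proof}
The triples $(C,D,\omega)$, where $\omega$ is a nonzero regular differential on $C$, form a $\G_m$-torsor over $M_d^\circ$.
Send $(\alpha,\beta,D)$, where $D\in|d\cdot 0|$, to $(E,D,dx/y)$. Over an algebraically closed field, $(C,\omega)$ determines $(\alpha,\beta)$. It also determines an
isomorphism $(C,\omega)\simeq(E,dx/y)$ up to a translation. The condition $D\in|d\cdot 0|$ fixes this translation up to $E[d]$.
So after dividing by $E[d]$ our map is generically bijective.
\end{proof}

Now let $E$ be an elliptic curve over any field $K$.

\begin{lem}\label{23-lem}
The varieties $X_2(E)$ and $X_3(E)$ are rational over $K$.
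\end{lem}

\begin{proof}
For $X_2(E)$ this is L\"uroth's theorem.

Consider the plane $\P^2=|3\cdot 0|$. In suitable coordinates over $\ov{K}$, the group $E[3]$ is generated by the
cyclic permutation of $x,y,z$ and by $\operatorname{diag}(1,\zeta_3,\zeta_3^2)$, while the automorphism $-1$ of $E$ interchanges $y$ and $z$.
The Hesse pencil $\lan x^3+y^3+z^3,xyz\ran$ is the only pencil of $E[3]$-invariant cubic curves, so it is defined over $K$.
Its base point $(0:1:-1)$ is the isolated fixed point of $-1$, so this point is also defined over $K$.

Thus the generic member $C_t$ of the pencil is an elliptic curve over $K(t)$, with function field $K(\P^2)$.
The group $E[3]$ acts freely on $C_t$, hence as the group of translations by $C_t[3]$. Multiplication by $3$ gives $C_t/E[3]\simeq C_t$, and therefore $X_3(E)\sim\P^2$.
\end{proof}

Let $\Theta_n$ be the theta group of $\OO(n\cdot 0)$, a central extension of $E[n]$ by $\G_m$. For $n\ge 2$ it acts generically freely on $V_n=H^0(\OO(n\cdot 0))$,
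and $V_n/\Theta_n\sim X_n(E)$. We will use the no-name lemma (see \cite{CTS07}): if $W$ and $W'$ are representations of a linear algebraic group $G$
and $W$ is generically free, then $(W\oplus W')/G\sim W/G\times \A^{\dim W'}$.
The next statement is an analog of the theorem of Katsylo and Schofield on matrix invariants of composite size (see \cite{Schofield}).

\begin{lem}\label{coprime-lem}
For relatively prime $l,m\ge 2$ one has
$$X_{lm}(E)\times\A^{l+m}\sim X_l(E)\times X_m(E)\times\A^{lm+1}.$$
\end{lem}

\begin{proof}
Tensor powers give homomorphisms $g\mapsto g^{\ot m}$ and $h\mapsto h^{\ot l}$ from $\Theta_l$ and $\Theta_m$ to $\Theta_{lm}$. Their images commute,
since every pairing $E[l]\times E[m]\to\G_m$ is trivial. We get a surjection
$$\mu:G=\Theta_l\times\Theta_m\to\Theta_{lm}$$
with kernel $\{(t^l,t^{-m})\}\simeq\G_m$. On this kernel the characters $\det V_l$ and $\det V_m$ are $t^{l^2}$ and $t^{-m^2}$.
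Hence some character $\chi$ of $G$ restricts to $t$, and $(\mu,\chi)$ is an isomorphism $G\simeq\Theta_{lm}\times\G_m$.

So $G$ has generically free representations $V_{lm}\oplus\chi$ and $V_l\oplus V_m$, with quotients $X_{lm}(E)$ and $X_l(E)\times X_m(E)$.
It remains to apply the no-name lemma to their direct sum in two ways.
\end{proof}

\subsection{Bundles on the quadric}\label{quadric-sec}

We realize $Q$ as the variety of $2$-dimensional quotients of $U=\lan e_1,\ldots,e_4\ran$ in which the bivector
$$\sigma=e_1\we e_2+e_3\we e_4$$
vanishes. Then $\cS$ is the universal quotient bundle, and $V={\bigwedge}^2U/\lan\sigma\ran$.
For a bundle $\FF$ we set $H^i_*(\FF)=\bigoplus_m H^i(\FF(m))$ and $\FF^\dagger=\FF^\vee(1)$, so that $\cS^\dagger\simeq\cS$.

We need the following facts (see \cite{Ottaviani}). The bundles $\OO$ and $\cS$ have $H^1_*=H^2_*=0$. The bundles $\OO(-1)$ and $\cS(-1)$ have no cohomology.
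The bundle $\cS$ is simple, $h^0(\cS(1))=16$, and $h^0(\OO(2))=14$.
By Kn\"orrer's theorem \cite{Knorrer}, over an algebraically closed field every bundle on $Q$ with $H^1_*=H^2_*=0$ is a direct sum of bundles $\OO(j)$ and $\cS(j)$.

We will consider monads, i.e., complexes of bundles whose first map is injective on fibers and whose second map is surjective, of the form
\begin{equation}\label{monad-eq}
\OO^{k-1}\to F^k\ot\cS\to\OO(1)^{k-1}.
\end{equation}
The cohomology $\EE$ of such a monad is a bundle of rank $2$, and
\begin{equation}\label{H1-monad-eq}
H^1_*(\EE)=\coker\bigl(F^k\ot H^0_*(\cS)\to H^0_*(\OO(1))^{k-1}\bigr).
\end{equation}
Since $\OO(-1)$ and $\cS(-1)$ have no cohomology, every morphism between the cohomology bundles of two monads \eqref{monad-eq} lifts to a
unique morphism of monads (see \cite[Ch.\ II, Lem.\ 4.1.3]{OSS}). We call this the {\it lifting property}.

A model $x=(q,a,b)$ gives a monad \eqref{monad-eq}, with the maps $(a_i)$ and $(\lan a_i,\cdot\ran)$. The pairing induces an isomorphism
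$\delta:{\bigwedge}^2\EE\to\OO(1)$. The class of $b$ is the same thing as a section $s\in H^0(\EE(1))$, and $C_x$ is by definition the zero scheme of $s$.

\subsection{Good curves}

Let $C\sub Q$ be a genus one curve of degree $d$, and let $L=\OO(1)|_C$. We call $C$ {\it good} if the following conditions hold over the algebraic closure:
\begin{enumerate}
\item[(G1)] the restriction map $V\to H^0(L)$ is injective;
\item[(G2)] there exists $\xi\in H^0(L)$ such that $V\cdot V+V\cdot\xi=H^0(L^2)$;
\item[(G3)] the multiplication map $S^3V\to H^0(L^3)$ is surjective.
\end{enumerate}
These conditions are open in families. The condition on $\xi$ in (G2) is also open, so $\xi$ can be chosen over the ground field.
We denote by $R_d$ the set of good curves of degree $d$ in the Hilbert scheme of $Q$, with the reduced scheme structure.

\begin{lem}\label{example-lem}
Let $C$ be a genus one curve over an algebraically closed field, and let $L$ be a line bundle of degree $d$, where $5\le d\le 9$.
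Then there is an embedding $f:C\to Q$ with good image such that $f^*\OO(1)\simeq L$.
\end{lem}

\begin{proof}
Choose a cyclic \'etale covering $p:C\to C'$ of degree $d$. Then $L\simeq p^*L'$ with $\deg L'=1$, and $p_*\OO=\bigoplus_{i\in\Z/d}P^i$, where $P$ is a line bundle of order $d$. Thus for $m\ge 1$,
$$H^0(C,L^m)=\bigoplus_{i\in\Z/d}H^0(C',L'^m\ot P^i).$$
Each summand has dimension $m$, and we call $i$ its weight.

Let $x_i\in H^0(L)$ be a nonzero section of weight $i$. The divisors of the $x_i$ are $d$ different fibers of $p$, so they are pairwise disjoint. This has two consequences.
\begin{enumerate}
\item[(a)] Two different monomials of the same degree in the $x_i$ are linearly independent.
\item[(b)] Three different monomials of the same degree are linearly independent if some $x_i$ divides exactly two of them.
\end{enumerate}
To see (b), evaluate a linear relation at a zero of $x_i$ and then use (a).

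Let $f:C\to\P^4$ be the morphism given by $x_{-2},x_{-1},x_0,x_1,x_2$. The monomials $x_0^2$, $x_1x_{-1}$, $x_2x_{-2}$ lie in a $2$-dimensional space.
By (a), all three coefficients in the relation between them are nonzero. So $f(C)$ lies on a smooth quadric, which we identify with $Q$, and (G1) holds.

For (G3) we need three independent cubic monomials of each weight. By the symmetry $i\mapsto -i$ of criterion (b), it suffices to consider weights $0\le w\le d/2$.
The following table lists the indices of suitable monomials. In each row the first two have a common index which is absent from the third.
$$\begin{array}{l|lll}
w=0 & (0,0,0) & (0,1,-1) & (2,-1,-1)\\
w=1 & (0,0,1) & (0,2,-1) & (1,1,-1)\\
w=2 & (0,0,2) & (0,1,1) & (2,1,-1)\\
w=3 & (0,1,2) & (1,1,1) & (2,2,-1)\\
w=4,\ d=8 & (0,2,2) & (1,1,2) & (0,-2,-2)\\
w=4,\ d=9 & (0,2,2) & (1,1,2) & (-1,-2,-2)
\end{array}$$
This proves (G3). Since $L^3$ is very ample, it also shows that $f$ is an embedding.

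For (G2) we take $\xi=x_4$. By (a), we need two different monomials $x_ix_j$ of each weight, with $|i|\le 2$ and with $|j|\le 2$ or $j=4$.
For the weights $0,\pm1,\pm2$ we use the pairs
$$(0,0),\ (1,-1);\qquad \pm(0,1),\ \pm(2,-1);\qquad \pm(0,2),\ \pm(1,1).$$
The remaining weights are $3\le w\le d-3$. For $w=3$ we use $(1,2)$, $(-1,4)$, and for $w=4$ we use $(2,2)$, $(0,4)$.
For $w=5$ we use $(1,4)$ together with $(-1,-2)$ if $d=8$, or with $(-2,-2)$ if $d=9$. For $w=6$ and $d=9$ we use $(2,4)$, $(-1,-2)$.
\end{proof}

\begin{rmk}\label{limit-rem}
The left-hand side of (G2) has dimension at most $14+5=19$, while $h^0(L^2)=2d$. So there are no good curves of degree $d\ge 10$.
\end{rmk}

\subsection{Extensions and skew-symmetric forms}\label{ext-sec}

Let $C$ be a genus one curve over $F$, and let $L$ be a line bundle of degree $d>0$. A nonzero class $\eta\in\Ext^1(L,\OO)$ gives an extension
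$$0\to\OO\xrightarrow{\ s_1\ }\VV\to L\to 0.$$
We identify $\det\VV$ with $L$ so that the second map is $s_1\we\cdot$. By Serre duality we view $\eta$ as the coboundary map $H^0(L)\to H^1(\OO)$, which is therefore nonzero. Hence
\begin{equation}\label{ker-eq}
H^1(\VV)=0,\qquad h^0(\VV)=d,\qquad s_1\we H^0(\VV)=\ker(\eta)
\end{equation}
(cf.\ \cite[Sec.\ 3.2]{P22}). Consider the skew-symmetric form $\Phi_\eta(x,y)=\eta(x\we y)$ on $H^0(\VV)$.

\begin{lem}\label{kernel-lem}
One has $\ker(\Phi_\eta)\sub\End(\VV)\cdot s_1$.
\end{lem}

\begin{proof}
For $s\in H^0(\VV)$, the obstruction to lifting the map $s\we\cdot:\VV\to L$ to an endomorphism of $\VV$ lies in $\Ext^1(\VV,\OO)\simeq \Hom(H^0(\VV),H^1(\OO))$.
It equals $\Phi_\eta(s,\cdot)$. So if $s\in\ker(\Phi_\eta)$, there is $\varphi\in\End(\VV)$ such that for all local sections $y$,
$$s\we y=s_1\we\varphi(y)=(\tr\varphi-\varphi)(s_1)\we y.$$
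Thus $s=(\tr\varphi-\varphi)(s_1)$.
\end{proof}

Consider the variety of tuples $(\eta,s_2,s_3,s_4)$, where $\eta\neq 0$, $s_i\in H^0(\VV)$, and
\begin{equation}\label{T-eq}
s_3\notin\ker(\Phi_\eta),\qquad s_1\we s_2+s_3\we s_4=0.
\end{equation}
If $s_1,\ldots,s_4$ generate $\VV$, they define a morphism $f:C\to Q$ with $f^*\cS=\VV$, $f^*e_i=s_i$ and $f^*\OO(1)=L$.
Let $T(C,L)$ be the open subset where the $s_i$ generate $\VV$ and $f$ is an embedding with good image.

\begin{lem}\label{T-lem}
For $5\le d\le 9$, the variety $T(C,L)$ is nonempty and rational over $F$, of dimension $3d$.
\end{lem}

\begin{proof}
By \eqref{ker-eq}, the pairs $(\eta,s_3)$ form an open subset in a vector bundle of rank $d$ over $\Ext^1(L,\OO)\setminus 0$.
By \eqref{ker-eq} and the first condition in \eqref{T-eq}, the linear map $(s_2,s_4)\mapsto s_1\we s_2+s_3\we s_4$ is onto $H^0(L)$.
So its kernels form another vector bundle of rank $d$. It remains to prove nonemptiness, and for this we may assume that $F$ is algebraically closed.

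Take $f$ from Lemma \ref{example-lem}, and set $\VV=f^*\cS$, $s_i=f^*e_i$. A general element of $U$ gives a nowhere vanishing section of $\VV$.
So after composing $f$ with an element of $\operatorname{Sp}(U)$ we may assume that $s_1$ has no zeros. Let $\eta$ be the class of the resulting extension.
Since $\sigma$ is not decomposable, (G1) implies that
\begin{equation}\label{wedge-eq}
f^*u\we f^*u'\neq 0\ \text{ for all linearly independent } u,u'\in U.
\end{equation}
If $\eta=0$, then $\VV=\OO\oplus L$ and a hyperplane in $U$ maps to $H^0(L)$, contrary to \eqref{wedge-eq}. So $\eta\neq 0$.

We are free to replace $(e_3,e_4)$ by $(e_4,-e_3)$. Thus it is enough to show that $s_3$ and $s_4$ do not both lie in $\ker(\Phi_\eta)$.
Assume that they do. The sections $s_1,s_3,s_4$ are linearly independent by \eqref{wedge-eq}, so Lemma \ref{kernel-lem} gives $\dim\End(\VV)\ge 3$.
By Atiyah's classification \cite{Atiyah}, an indecomposable bundle of rank $2$ has $\dim\End\le 2$. Hence $\VV=M\oplus M'$, where
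either $\deg M>\deg M'$ or $M\simeq M'$.

In the first case all endomorphisms of $\VV$ preserve $M$. So the images of $s_3$ and $s_4$ in $H^0(M')$ are multiples of the image of $s_1$.
Then a $2$-dimensional subspace of $\lan s_1,s_3,s_4\ran$ lies in $H^0(M)$, contrary to \eqref{wedge-eq}.

In the second case, let $\Pi\sub H^0(M)$ be the span of the two components of $s_1$. Then $s_3,s_4\in\Pi\oplus\Pi$, and
$$s_1\we s_2=-s_3\we s_4\in\Pi\cdot\Pi=s_1\we(\Pi\oplus\Pi).$$
The kernel of $s_1\we\cdot$ on $H^0(\VV)$ is spanned by $s_1$, so $s_2\in\Pi\oplus\Pi$ as well.
Hence $V$ maps to the space $\Pi\cdot\Pi$, of dimension at most $3$, contrary to (G1).
\end{proof}

\subsection{Permutation modules}

A permutation module over a group $G$ is a finitely generated free abelian group with a basis permuted by $G$.
If $G$ is finite and $P$ is such a module, then $H^1(H,P)=\hat{H}^{-1}(H,P)=0$ for every subgroup $H\sub G$.
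The locally trivial classes in the first part of the next proof are of the kind studied in \cite{DZ}.

\begin{lem}\label{perm-lem}
If $d$ does not divide $6$, then there is no exact sequence of $\SL_2(\Z/d)$-modules
$$0\to P_1\to P_0\to M\to 0$$
in which $M=(\Z/d)^2$ is the standard module and $P_0,P_1$ are permutation modules.
\end{lem}

\begin{proof}
Assume that such a sequence exists.

Suppose first that $p^2$ divides $d$ for some prime $p$. Choose a $2$-dimensional space $\mathfrak{h}$ of traceless $2\times 2$ matrices over $\F_p$ in which
all nonzero elements are invertible. For odd $p$ take the matrices
$\left(\begin{smallmatrix} u & v\\ -\epsilon v & -u\end{smallmatrix}\right)$, where $\epsilon$ is a nonsquare. For $p=2$ take the span of
$\left(\begin{smallmatrix} 1 & 1\\ 0 & 1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1 & 0\\ 1 & 1\end{smallmatrix}\right)$.
Then $H=1+\frac{d}{p}\mathfrak{h}$ is a subgroup of $\SL_2(\Z/d)$ isomorphic to $\mathfrak{h}$, and it acts trivially on $\frac{d}{p}M\simeq\F_p^2$.

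The $p^4$ homomorphisms $\mathfrak{h}\to\frac{d}{p}M$ are therefore $1$-cocycles of $H$ in $M$. The coboundaries are the $p^2$ maps $X\mapsto\frac{d}{p}Xv$, for $v\in M$.
Since the nonzero elements of $\mathfrak{h}$ are invertible, each of our cocycles becomes a coboundary on every cyclic subgroup.
So there is a nonzero class in $H^1(H,M)$ vanishing on all cyclic subgroups. As $H^1(H,P_0)=0$, its image in $H^2(H,P_1)$ is a nonzero class with the same property.
This is impossible, because $H^2(H,\Z[H/H'])=\Hom(H',\Q/\Z)$, and a character of $H'$ is determined by its restrictions to the cyclic subgroups of $H'$.

Now suppose that $d$ is squarefree, so that it has a prime factor $p\ge 5$. In the direct factor $\SL_2(\F_p)$ of $\SL_2(\Z/d)$, let $N$ be the group of upper unitriangular matrices,
and let $\Delta\simeq\F_p^*$ be the group of diagonal matrices. Tate cohomology gives an exact sequence of $\F_p[\Delta]$-modules
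$$0\to\hat{H}^{-1}(N,M)\to\hat{H}^0(N,P_1)\to\hat{H}^0(N,P_0)\to\hat{H}^0(N,M)\to 0.$$
The module $\hat{H}^0(N,P_i)$ has a basis permuted by $\Delta$, given by the $N$-fixed basis elements of $P_i$. So it is self-dual.

The norm element of $N$ acts by zero on $\F_p^2$. Hence the outer terms are the coinvariants and the invariants of $N$ in $\F_p^2$.
These are the characters $\chi^{-1}$ and $\chi$ of $\Delta$, where $\chi$ has order $p-1$.
It follows that the virtual representation $\chi-\chi^{-1}$ is self-dual. Thus $\chi=\chi^{-1}$, which contradicts $p\ge 5$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem A}

We define $N_d$ as the set of models $x=(q,a,b)$ satisfying the following open conditions:
\begin{enumerate}
\item[(N1)] the map $(\lan a_i,\cdot\ran)_{i\le k-2}:F^k\ot U\to V^{k-2}$ is surjective (no condition if $k\le 2$);
\item[(N2)] the map $(\lan a_i,\cdot\ran)_{i\le k-1}:F^k\ot H^0(\cS(1))\to H^0(\OO(2))^{k-1}$ is surjective;
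\item[(N3)] $C_x$ is a good curve of degree $d$.
\end{enumerate}

The equations $\lan a_j,a_j\ran=0$ hold automatically. By (N1), for each $j\le k-1$ the equations $\lan a_i,a_j\ran=0$ with $i<j$
impose $5(j-1)$ independent linear conditions on $a_j$. By (N2), the class of $b$ varies in a vector space of dimension
$$16k-14(k-1)-5(k-1)=19-3k.$$
Thus $N_d$ is obtained from the space of forms $q$ by repeatedly passing to an open subset and to the total space of a vector bundle.
If it is nonempty, it is therefore smooth and rational over $\Q$, of dimension
$$\frac{k(k+1)}{2}+\sum_{j=1}^{k-1}\bigl(4k-5(j-1)\bigr)+19-3k=2k^2+k+14.$$

The group $G=\GL_k\times\GL_{k-1}\times\G_m$ acts on models without changing $C_x$. The first factor changes the basis of $F^k$,
the second replaces the $a_i$ by their linear combinations, and the third rescales $q$.
The existence of the monad in the next lemma is a special case of Faenzi's theorem \cite{Faenzi} when $F=\mathbb{C}$. We give an argument that works over any $F$.

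\begin{lem}\label{monad-lem}
(i) Every good curve $C\sub Q$ of degree $d$ over $F$ is equal to $C_x$ for some $x\in N_d(F)$.

\noindent
(ii) Any two models $x,x'$ over $F$ with $C_x=C_{x'}=C$ differ by a unique element of $G(F)$.
\end{lem}

\begin{proof}
(i) Since $\omega_Q=\OO(-3)$, the space $\Ext^1(\II_C(3),\OO)\simeq H^0(\omega_C)$ is one-dimensional. A nonzero element generates $\omega_C$.
By the Serre construction (see \cite[Sec.\ 1]{Hartshorne}), it gives an extension
\begin{equation}\label{Serre-eq}
0\to\OO\xrightarrow{\ s\ }\EE(1)\to\II_C(3)\to 0
\end{equation}
with $\EE$ locally free. The second map is $\delta(s\we\cdot)$ for a unique isomorphism $\delta:{\bigwedge}^2\EE\to\OO(1)$.

From \eqref{Serre-eq} and (G1) we get $H^0(\EE(-1))=0$. We also get
\begin{equation}\label{Rao-eq}
H^1(\EE(m))=\coker\bigl(H^0(Q,\OO(m+2))\to H^0(L^{m+2})\bigr).
\end{equation}
This space is zero for $m\le -2$. For $m=-1$ it is $I=H^0(L)/V$, of dimension $k-1$. For $m=0$ it equals $V\cdot I$, by (G2). For $m=1$ it is zero by (G3).
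It is then zero for all $m\ge 1$, because $V\cdot H^0(L^j)=H^0(L^{j+1})$ for $j\ge 2$ by the base point free pencil trick.
Thus $I$ generates the module $H^1_*(\EE)$.

Consequently, the middle term of the universal extension
$$0\to\EE\to\FF\to I\ot\OO(1)\to 0$$
satisfies $H^1_*(\FF)=0$ and $H^0(\FF(-1))=0$. Dualizing and identifying $\EE^\dagger$ with $\EE$ by $\delta$, we get an extension
$$0\to I^*\ot\OO\to\FF^\dagger\to\EE\to 0.$$
Since $\OO(-1)$ has no cohomology, it is the restriction to $\EE\sub\FF$ of an extension
$$0\to I^*\ot\OO\to\BB\to\FF\to 0.$$
Here $\BB$ has rank $2k$, and $\EE$ is the cohomology of the monad $I^*\ot\OO\to\BB\to I\ot\OO(1)$.

We have $\BB/\FF^\dagger\simeq I\ot\OO(1)$, so $\BB^\dagger$ is also an extension of $\FF$ by $I^*\ot\OO$. Hence
$$H^1_*(\BB)=H^1_*(\BB^\dagger)=0,\qquad H^0(\BB(-1))=H^0(\BB^\dagger(-1))=0.$$
By Serre duality $H^2_*(\BB)=0$, so over $\ov{F}$ the bundle $\BB$ is a direct sum of bundles $\OO(j)$ and $\cS(j)$.
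Since $\OO(j)^\dagger=\OO(1-j)$ and $\cS(j)^\dagger\simeq\cS(-j)$, the vanishing of sections excludes all summands except $\cS$.
So the evaluation map $\Hom(\cS,\BB)\ot\cS\to\BB$, which is defined over $F$, is an isomorphism. Thus our monad has the form \eqref{monad-eq}.

By the lifting property, $\delta:\EE\to\EE^\dagger$ lifts to a unique isomorphism of this monad with its dual. By uniqueness, the lift is skew-symmetric.
Since $\cS$ is simple, its middle component is the pairing $\lan\cdot,\cdot\ran$ given by a nondegenerate symmetric form $q$ on $F^k$.
Let $(a_i)$ be the first map of the monad. Using the last component of the lift, we identify the second map with $(\lan a_i,\cdot\ran)$.
Together with $s$, this gives a model $x$ over $F$ with $C_x=C$.

It remains to arrange (N1) and (N2). By \eqref{H1-monad-eq}, condition (N2) says that $H^1(\EE(1))=0$, which we know.
Also by \eqref{H1-monad-eq}, we have $I=F^{k-1}$, and $H^1(\EE)$ is the cokernel of
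$$(\lan a_i,\cdot\ran)_{i\le k-1}:F^k\ot U\to V^{k-1}.$$
Let $k\ge 3$. Acting by $\GL_{k-1}(F)$, we may assume that the class in $I$ of the section $\xi$ from (G2) is a multiple of the last basis vector.
By \eqref{Rao-eq} and (G2), the last summand of $V^{k-1}$ then maps onto $H^1(\EE)$. This is equivalent to (N1).

\noindent
(ii) A model $x$ with $C_x=C$ gives a triple $(\EE,\delta,s)$. Its Koszul complex is an extension \eqref{Serre-eq}, whose class in the line $\Ext^1(\II_C(3),\OO)$ is nonzero.
The group $\GL_k\times\GL_{k-1}$ does not change this class, while rescaling $q$ by $\lambda$ multiplies it by $\lambda^{-1}$.
So after a unique rescaling the classes of $x$ and $x'$ are equal.

Since $\Hom(\II_C(3),\OO)=0$, there is then a unique isomorphism $(\EE,\delta,s)\simeq(\EE',\delta',s')$.
By the lifting property it comes from a unique isomorphism of monads, and the latter respects the pairings by uniqueness.
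Such an isomorphism is the same as an element of $\GL_k(F)\times\GL_{k-1}(F)$ taking $x$ to $x'$.
\end{proof}

Now let $(C,L)$ be as in Theorem A(ii). The field $F$ is infinite, so $T(C,L)$ has an $F$-point by Lemma \ref{T-lem}.
This point gives an embedding $f:C\to Q$ over $F$, with good image and with $f^*\OO(1)\simeq L$.
By Lemma \ref{monad-lem}(i), we have $f(C)=C_x$ for some $x\in N_d(F)$. This proves (ii). It also shows that $N_d$ is nonempty, which completes the proof of (i). \qed

\subsection{Proof of Theorem B}

The varieties $H_3$ and $H_4$ are birational to $\P^9$ and to $\operatorname{Gr}(2,10)$.

Next, let $5\le d\le 9$. By Lemma \ref{monad-lem}(i), the morphism $N_d\to R_d$, $x\mapsto C_x$, is surjective. So $R_d$ is irreducible.
By the same lemma, the generic fiber has a point over the function field $K$ of $R_d$.
By Lemma \ref{monad-lem}(ii), the orbit map of this point sends an open subset of $G_K$ onto the generic fiber, bijectively on geometric points.
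This fiber is integral, so it is rational over $K$. Hence
\begin{equation}\label{NR-eq}
N_d\sim R_d\times\A^{2k^2-2k+2},\qquad \dim R_d=3k+12=3d.
\end{equation}

Let $Z\to R_d$ be the vector bundle of rank $d$ with fibers $H^0(C,\OO(1))$. On the other hand, apply the construction of Sec.\ \ref{ext-sec}
to the universal pair $(C,D)$ over $M_d^\circ$, with $L=\OO(D)$. We get a variety $T\to M_d^\circ$ with fibers $T(C,\OO(D))$. By Lemma \ref{T-lem},
$$T\sim M_d\times\A^{3d}.$$
A point of $T$ gives a good curve $f(C)$, together with the section $1$ of $\OO(D)=f^*\OO(1)$. This defines a morphism $T\to Z$ of integral varieties of dimension $4d$.

This morphism is injective on geometric points. Indeed, the curve and the section determine the point $(C,D)$ of $M_d^\circ$.
Since $(C,D)$ has no automorphisms, they also determine the map $f$ and the isomorphism $f^*\OO(1)\simeq\OO(D)$.
From these we recover $\VV=f^*\cS$, the sections $s_i=f^*e_i$, and the class $\eta$. Therefore $T\sim Z$, that is,
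\begin{equation}\label{MR-eq}
M_d\times\A^{3d}\sim R_d\times\A^d.
\end{equation}
For $d=5,\ldots,9$ the dimension of $N_d$ is $17$, $24$, $35$, $50$, $69$, which in each case is less than $d^2$.
So \eqref{HM-eq}, \eqref{MR-eq} and \eqref{NR-eq} give
$$H_d\sim M_d\times\A^{d^2-d}\sim R_d\times\A^{d^2-3d}\sim N_d\times\A^{d^2-\dim N_d}.$$
By Theorem A(i), $H_d$ is rational over $\Q$.

Finally, let $d=lm$, where $l\in\{2,3\}$ and $m\ge 3$ is prime to $l$. Apply Lemmas \ref{23-lem} and \ref{coprime-lem} to the curve $E$ of Lemma \ref{generic-lem}.
We get
$$X_d(E)\times\A^{l+m}\sim X_m(E)\times\A^{d+l}$$
over $\Q(\alpha,\beta)$. By Lemma \ref{generic-lem}, it follows that over $\Q$,
$$M_d\times\A^{l+m+1}\sim M_m\times\A^{d+l+1}.$$
Both sides have dimension $(l+1)(m+1)\le d^2$. So \eqref{HM-eq} gives
$$H_{lm}\sim H_m\times\A^{(lm)^2-m^2}.$$
Taking $l=2$ and $m=5,7,9$, we get the degrees $10$, $14$, $18$. Taking $l=3$ and $m=4,5,7,8$, we get the degrees $12$, $15$, $21$, $24$.
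Taking $l=2$ and $m=15,21$, we get the degrees $30$ and $42$. \qed

\subsection{Proof of Theorem D}

Part (i) follows from Lemmas \ref{23-lem} and \ref{coprime-lem}.

For part (ii) we use the classical obstruction of Manin and Voskresenskii (see \cite[Prop.\ 2.A.1]{CTS87}).
It says that if a smooth projective variety $X$ is stably rational over $K$, then $\Pic(X_{\ov{K}})\oplus P\simeq P_0$
for some permutation Galois modules $P$ and $P_0$.

We have $d\ge 4$. A lift to $\Theta_d$ of an element of order $e>1$ in $E[d]$ has eigenspaces of dimension $d/e$ in $V_d$.
So $E[d]$ acts freely on an open subset $\Omega\sub|d\cdot 0|=\P^{d-1}$ whose complement has codimension at least $2$.
Let $Y=\Omega/E[d]$, a smooth open subset of $X_d(E)$.

All invertible functions on $Y_{\ov{K}}$ are constant, and line bundles on $Y_{\ov{K}}$ are the same as $E[d]$-linearized line bundles on $\P^{d-1}_{\ov{K}}$.
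The commutator pairing of $\Theta_d$ has order $d$, so $\OO(j)$ admits a linearization exactly when $d$ divides $j$. We get an exact sequence of Galois modules
$$0\to M\to\Pic(Y_{\ov{K}})\to d\Z\to 0,$$
where $M=\Hom(E[d],\ov{K}^*)\simeq E[d]$. The canonical class of $Y$ maps to the generator $-d$.

Let $X$ be a smooth projective compactification of $Y$. The boundary divisors of $X_{\ov{K}}$ and the canonical class are linearly independent in $\Pic(X_{\ov{K}})$.
They generate a permutation submodule with quotient $M$.
So if $X$ is stably rational, then after adding $P$ we obtain an exact sequence
$$0\to P_1\to P_0\to M\to 0$$
with permutation Galois modules $P_0$ and $P_1$.

Let $\Gamma$ be a finite quotient of the Galois group through which it acts on this sequence, and let $\Gamma'\sub\Gamma$ be the kernel of the action on $M$.
Since $H^1(\Gamma',P_1)=0$, the sequence remains exact after passing to $\Gamma'$-invariants. The modules $P_i^{\Gamma'}$ are permutation modules over $\Gamma/\Gamma'$,
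with bases given by sums over orbits. By assumption $\Gamma/\Gamma'$ contains $\SL_2(\Z/d)$, so this contradicts Lemma \ref{perm-lem}. \qed

\end{document}
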